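\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Minimax Risk for Arbitrary Sparsity Structures:\\ Rates, Exact Constants and Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian location model over an arbitrary solid parameter set, that is, a set closed under shrinking coordinates and changing their signs. This class contains every model defined by a family of supports, every mixed-norm ball, and all their unions and intersections. We prove that the minimax squared error is always, up to absolute constants, the expected squared norm of the largest parameter that fits coordinatewise under the noise. The formula is asymptotically exact whenever it is of larger order than the risk of the hardest rectangular subproblem. For any family $\F$ of supports that is closed under subsets, the risk is therefore of order $(\sigma^2/n)\log|\F|$, with exact constant $2$ in the sparse regime. The same constant holds in linear regression when the restricted isometry constant tends to zero. Finally, we show that any constant-factor approximation algorithm for finding a heaviest support yields a polynomial-time estimator with the minimax rate.
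\end{abstract}

\noindent\textit{Key words}: structured sparsity, double sparsity, Gaussian location model, exact minimax risk, iterative hard thresholding.

\section{Introduction}

Let $Y^1,\dots,Y^n$ be independent draws from $\mathcal N(\theta^*,\sigma^2\mathbf I_p)$. Their average is sufficient and has the form
\begin{equation}\label{glm}
Y=\theta^*+\tau g,\qquad g\sim\mathcal N(0,\mathbf I_p),\qquad \tau=\sigma/\sqrt n .
\end{equation}
If $\theta^*$ is known to lie in a set $\Theta$, the difficulty of estimating it is measured by
\[
\M(\Theta)=\inf_{\hat\theta}\sup_{\theta^*\in\Theta}E\|\hat\theta-\theta^*\|_2^2 .
\]
Li, Zhang and Yin \cite{LZY} found the order of $\M(\Theta)$ for double sparse parameters. There the coordinates form $m$ groups of size $d$, and sparsity is imposed both across and within groups, either exactly or through an $\ell_u(\ell_q)$-ball. Their proofs use a packing, an entropy estimate and a thresholding rule built for that structure. They point to other simultaneously structured models as the next target.

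Nearly all such models share the following property. Inequalities between vectors are read coordinatewise.

\begin{definition}[Solid set]
A closed set $\Theta\subseteq\R^p$ containing a nonzero vector is \emph{solid} if $\theta\in\Theta$ and $|\theta'|\le|\theta|$ imply $\theta'\in\Theta$.
\end{definition}

No convexity or permutation symmetry is assumed. All $\ell_u(\ell_q)$-balls are solid, as are weak $\ell_q$-balls and finite-dimensional Besov bodies. So is every model of hard sparsity.

\begin{definition}[Sparsity structure]
A \emph{sparsity structure} is a family $\F\neq\{\emptyset\}$ of subsets of $[p]$ that is nonempty and closed under taking subsets. We write
\[
\Theta(\F)=\{\theta:\supp\theta\in\F\},\qquad k=\max_{S\in\F}|S|,\qquad H=\log|\F| .
\]
\end{definition}

This paper shows that one quantity gives the minimax risk of every solid set:
\begin{equation}\label{W}
W(\Theta)=E\,\max\big\{\|\theta\|_2^2:\ \theta\in\Theta,\ |\theta_i|\le\tau|g_i|\ \text{for all } i\big\}.
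\end{equation}
In words, we draw the noise and find the largest parameter that it could hide.

\subsection{Related literature}

Donoho, Liu and MacGibbon \cite{DLM} proved that, for quadratically convex solid sets, $\M(\Theta)$ has the order of the risk of the hardest rectangle inside $\Theta$. That order is obtained from \eqref{W} by replacing each $|g_i|$ with $1$. Sparse sets are not quadratically convex. For general solid sets, thresholding matches the rectangle bound only up to a factor $\log p$ \cite{DJ94a,DJKP}.

The correct logarithm has been found one model at a time: for $\ell_q$-balls \cite{DJ94b,RWY}, group sparsity \cite{LPGT} and double sparsity \cite{CZZ,LZY}. Exact constants are known for ellipsoids \cite{Pinsker}, for sparse vectors and strong and weak $\ell_q$-balls \cite{DJHS,DJ94b,ABDJ}, and for sparse regression with Gaussian design \cite{SC}. These arguments rely on the product structure or the permutation symmetry of the class. For a general family of supports, a union bound gives an upper bound of order $\tau^2\log|\F|$ \cite{BM,HZM}. We know of no earlier general lower bound that matches it.

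The most general known result expresses the minimax rate of any convex or star-shaped set as a fixed point of its local entropy \cite{Ney23,PN}. It gives no exact constant, and evaluating that entropy is precisely the model-specific task carried out in \cite{RWY,LZY}. Polynomial-time estimators that are nearly minimax have recently been built for certain type-2 bodies and for symmetric norm balls \cite{Ney25,Ney26}. For general structures, iterative hard thresholding (IHT) needs either an exact projection \cite{BCDH} or two approximate ones, a ``head'' and a ``tail'' approximation \cite{HIS}.

Our proofs borrow three ideas.
\begin{itemize}
\item Comparing a planted set with a draw from its posterior is the method of the Bayesian proof of the spread lemma \cite{MNSZ}. That lemma belongs to the theory of expectation thresholds \cite{FKNP,PP}. Related arguments give sharp recovery thresholds for planted structures \cite{NZ,LPRZ}.
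\item Barvinok and Samorodnitsky \cite{BS} showed that the expected maximum weight of a member of $\F$ estimates $\log|\F|$. Lemma \ref{count} is their argument, transferred to squared Gaussian weights.
\item Our algorithm uses the capped weights of smooth boosting \cite{Imp,DW}. Obtaining a fractional cover from an approximation algorithm is in the spirit of \cite{CV}.
\end{itemize}

\subsection{Our contributions}
\begin{itemize}
\item For every solid set, $W/4\le\M\le 28W$. Moreover $\M/W\to1$ whenever the risk of the hardest rectangle is $o(W)$, with a non-asymptotic remainder (Theorems \ref{lower} and \ref{upper}).
\item For every sparsity structure, $\M\asymp\tau^2\log|\F|$, and $\M\sim2\tau^2\log|\F|$ as $H/k\to\infty$ (Theorem \ref{hard}). Thus the union bound is always tight. The same holds in regression (Theorem \ref{reg}).
\item A head approximation alone suffices to attain the minimax rate in polynomial time. This holds for every solid set in model \eqref{glm}, and for every sparsity structure in regression with a number of samples of order $\log|\F|$ (Theorems \ref{boost} and \ref{iht}).
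\end{itemize}

\subsection{Organization of the paper}
Section \ref{main} treats the location model. Section \ref{app} treats regression and presents the algorithm. Section \ref{key} explains the main ideas, and Section \ref{concl} concludes. The Appendix contains complete proofs.

\section{Main Results}\label{main}

\subsection{Notations and preliminaries}
We write $\|\cdot\|$ for the Euclidean norm and $a\wedge b$ for $\min(a,b)$. The vector $x_S$ agrees with $x$ on $S$ and vanishes elsewhere. The letter $C$ denotes an absolute constant that may change between occurrences. For a solid set $\Theta$, define
\[
\Phi(y)=\sup_{\theta\in\Theta}\sum_{i=1}^p(\theta_i^2\wedge y_i^2),\qquad
W=E\,\Phi(\tau g),\qquad V=\Phi(\tau\mathbf 1).
\]
By solidity, this $W$ is the quantity in \eqref{W}. The number $V$ is the order of the risk of the hardest rectangle \cite{DLM}. For a sparsity structure, $\Phi(y)=\max_{S\in\F}\|y_S\|^2$ and $V=\tau^2k\le W$.

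We use three elementary facts.
\begin{enumerate}
\item[(P1)] $\sqrt\Phi$ is subadditive and $1$-Lipschitz, and $\Phi(\lambda y)\le\lambda^2\Phi(y)$ for $\lambda\ge1$. These follow from $a\wedge(b+c)\le a\wedge b+a\wedge c$ and $a\wedge\lambda b\le\lambda(a\wedge b)$ for nonnegative numbers.
\item[(P2)] $V\le2W$, because $E(a^2\wedge g_1^2)\ge(a^2\wedge1)\,E(1\wedge g_1^2)\ge(a^2\wedge1)/2$.
\item[(P3)] If a random $\theta\in\Theta$ is independent of $g$, then $E\sum_i(\theta_i^2\wedge\tau^2g_i^2)\le V$, by Jensen's inequality.
\end{enumerate}
Our remainder terms involve
\[
\eta=\sqrt{\frac VW\log\frac{6W}{V}},
\]
which tends to zero with $V/W$.

\subsection{Lower Bounds on $\ell_2$-loss}

\begin{theorem}\label{lower}
In model \eqref{glm}, every solid set $\Theta$ satisfies
\begin{itemize}
\item[(a)] $\M(\Theta)\ge W/4$;
\item[(b)] $\M(\Theta)\ge(1-6\eta)\,W$.
\end{itemize}
\end{theorem}

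The proof constructs no packing. The prior is the law of the maximizer in \eqref{W}, slightly shrunk.

\subsection{Upper Bounds on $\ell_2$-loss}

\begin{theorem}\label{upper}
In model \eqref{glm}, every solid set $\Theta$ satisfies
\[
\M(\Theta)\le\big(\sqrt W+3\sqrt V\big)^2\le28\,W .
\]
\end{theorem}

Hence $\M\asymp W$ for all solid sets, dimensions and noise levels. Along any sequence of problems with $V/W\to0$,
\begin{equation}\label{exact}
\M(\Theta)=(1+o(1))\,W(\Theta).
\end{equation}

\begin{remark}
The two theorems give a dichotomy. Either the hardest rectangle already has the minimax order, or \eqref{W} is the minimax risk including the constant. The condition $V=o(W)$ cannot be dropped from \eqref{exact}. For the Euclidean ball of radius $\tau\sqrt p$ we have $W\sim V=\tau^2p$, while $Y/2$ has risk at most $\tau^2p/2$.
\end{remark}

\begin{remark}
The theorems cover all $\ell_u(\ell_q)$-balls, without the restrictions on $m,d,n$ and the radius made in \cite{LZY}. As another example, let $\Theta$ consist of the vectors whose decreasing rearrangement is at most $a_1\ge\dots\ge a_p$. Then $W=E\sum_i(a_i^2\wedge\tau^2g_{(i)}^2)$, where $|g_{(1)}|\ge\dots\ge|g_{(p)}|$. Weak $\ell_q$-balls are the case $a_i\propto i^{-1/q}$.
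\end{remark}

\subsection{Minimax risk under hard sparsity}

For hard sparsity, evaluating $W$ reduces to counting supports. Put
\[
\omega=\sqrt{\frac kH\log\frac{eH}{k}} .
\]
Since $H\ge k\log2$, this is well defined, and $\omega\le1$.

\begin{theorem}\label{hard}
For every sparsity structure $\F$,
\[
\tfrac18\,\tau^2H\le\M(\Theta(\F))\le96\,\tau^2H
\qquad\text{and}\qquad
\left|\frac{\M(\Theta(\F))}{2\tau^2H}-1\right|\le C\omega .
\]
\end{theorem}

Suppose that $\F$ consists of the subsets of $N$ distinct sets of size $k$. Then $\log N\le H\le\log N+k\log2$. The risk is therefore of order $\tau^2(k+\log N)$, and it is asymptotic to $2\tau^2\log N$ when $k^{-1}\log N\to\infty$. The $N$ sets may overlap in any way. Here are three examples.
\begin{itemize}
\item For $s$ active groups with $s_0$ active entries each, $N=\binom ms\binom d{s_0}^s$. This gives the rate of \cite{CZZ,LZY}, with constant $2$ when $s_0^{-1}\log(m/s)+\log(d/s_0)\to\infty$.
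\item For nested sparsity of any depth, keep $s_l$ out of $d_l$ children at level $l$. Then $\log N=\sum_l s_1\cdots s_{l-1}\log\binom{d_l}{s_l}$, and our constants do not depend on the depth.
\item For a signal on the edges of a connected graph, supported on a spanning tree, $N$ is the determinant of the reduced Laplacian.
\end{itemize}

The packing lemma of \cite{LZY} also has a counterpart for every structure.

\begin{corollary}\label{GV}
The set $\Theta(\F)$ contains at least $|\F|^{1/128}$ unit vectors at mutual distances at least $1$.
\end{corollary}

\section{Application to Linear Regression Model}\label{app}

Now let
\begin{equation}\label{lr}
Y=X\beta^*+\xi,\qquad X\in\R^{n\times p},\qquad \xi\sim\mathcal N(0,\sigma^2\mathbf I_n).
\end{equation}
Write $\M_X(\Theta)$ for the minimax value of $E\|\hat\beta-\beta^*\|^2$ over $\beta^*\in\Theta$. We keep $\tau=\sigma/\sqrt n$ in the definition of $W$.

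\begin{definition}[Structured restricted isometry]
For a family $\mathcal G$ of subsets of $[p]$, the design satisfies $\mathrm{RIP}(\mathcal G,\delta)$ if $\|X_B^\top X_B/n-\mathbf I\|_{op}\le\delta$ for all $B\in\mathcal G$.
\end{definition}

We use two enlargements of a sparsity structure:
\[
2\F=\{S\cup S':S,S'\in\F\},\qquad
\F_b=\{B:\|y_B\|^2\le b\,\Phi(y)\ \text{for all } y\}\quad(b\ge1).
\]
Note that $2\F\subseteq\F_2$.

\subsection{Estimation Error on $\ell_2$-loss}

\begin{theorem}\label{reg}
Consider model \eqref{lr}.
\begin{itemize}
\item[(a)] If all columns of $X$ have norm at most $\sqrt n$, then $\M_X(\Theta)\ge W/4$ for every solid set $\Theta$.
\item[(b)] If $\F$ is a sparsity structure and $X$ satisfies $\mathrm{RIP}(2\F,\delta)$ with $\delta\le1/2$, then
\[
\left|\frac{\M_X(\Theta(\F))}{2\tau^2H}-1\right|\le C\big(\omega+\sqrt\delta\big).
\]
\end{itemize}
\end{theorem}

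Random designs satisfy the assumption once $n$ is of order $H$, and no design does so with fewer rows.

\begin{lemma}\label{design}
Let $0<\delta\le1/2$.
\begin{itemize}
\item[(a)] Let $X$ have i.i.d.\ centered isotropic rows with sub-Gaussian norm at most $L$. If $n\ge C_L\,bH/\delta^2$, then $\mathrm{RIP}(\F_b,\delta)$ holds with probability at least $1-2e^{-H}$.
\item[(b)] If any design satisfies $\mathrm{RIP}(2\F,\delta)$, then $n\ge H/8$.
\end{itemize}
\end{lemma}

For sub-Gaussian designs, the minimax risk given $X$ is thus $(2+o_P(1))\sigma^2H/n$ whenever $k\ll H\ll n$.

\subsection{Boosted Iterative Hard Thresholding Algorithm}

We access $\Theta$ only through an approximate solver for a weighted form of the problem that defines $\Phi$.

\begin{definition}[$\alpha$-oracle]
Let $\alpha\ge1$. Given $y\in\R^p$ and $v\in[0,1]^p$, an $\alpha$-oracle returns $\vartheta\in\Theta$ with $|\vartheta|\le|y|$ and
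\[
\sum_iv_i\vartheta_i^2\ \ge\ \frac1\alpha\,\sup_{\theta\in\Theta}\sum_iv_i(\theta_i^2\wedge y_i^2).
\]
\end{definition}

For a sparsity structure, this is an $\alpha$-approximation algorithm for finding a member of $\F$ of maximum weight, called a head approximation in \cite{HIS}. Algorithm \ref{alg} calls the oracle repeatedly and lowers the weight of coordinates that have already been chosen often. It then keeps the coordinates that were chosen often enough.

\begin{algorithm}[htbp]
\caption{Boosted hard thresholding operator $\T_\zeta$}\label{alg}
\begin{algorithmic}[1]
\REQUIRE $y\in\R^p$, an $\alpha$-oracle, a tolerance $\zeta>0$.
\STATE Set $\kappa=1/(16\alpha)$, $K=\max\{1,\log(\|y\|^2/\zeta^2)\}$, $T=\lceil4K/\kappa\rceil$ and $c=0\in\R^p$.
\FOR{$t=0,\dots,T-1$}
\STATE Set $v_i=\min\{1,\exp(\kappa t-c_i-K)\}$ for all $i$.
\STATE Call the oracle on $(y,v)$ to obtain $\vartheta$.
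\STATE Increase each $c_i$ by $\vartheta_i^2/y_i^2$, with $0/0=0$.
\ENDFOR
\ENSURE $\T_\zeta(y)=y_J$, where $J=\{i:c_i\ge\kappa T/2\}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{boost}
Let $\Theta$ be solid. For all $y\in\R^p$ and $\theta\in\Theta$,
\[
\|\T_\zeta(y)-\theta\|\le17\sqrt{\alpha\,\Phi(y-\theta)}+\zeta .
\]
Consequently, in model \eqref{glm} with $\zeta^2\le V$, the maximal risk of $\T_\zeta(Y)$ is at most $C\alpha\,\M(\Theta)$.
\end{theorem}

The first bound is deterministic, so it applies to any noise. The noise level enters the algorithm only through the tolerance $\zeta$, and the number of oracle calls is logarithmic in $1/\zeta$.

For regression we start from $\beta^0=0$ and iterate
\begin{equation}\label{iter}
\beta^{t+1}=\T_\zeta\Big(\beta^t+\frac1nX^\top(Y-X\beta^t)\Big).
\end{equation}

\begin{theorem}\label{iht}
Let $\beta^*\in\Theta(\F)$, and let $X$ satisfy $\mathrm{RIP}(\F_{34\alpha},\delta)$ with $\delta\le1/(34\sqrt\alpha)$. Then for all $t$,
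\[
\|\beta^t-\beta^*\|\le2^{-t}\|\beta^*\|+34\sqrt{\alpha\,\Phi(X^\top\xi/n)}+2\zeta ,
\]
and $E\,\Phi(X^\top\xi/n)\le C\sigma^2H/n$.
\end{theorem}

By Lemma \ref{design}, for sub-Gaussian designs with $n\ge C_L\alpha^2H$, the iteration converges linearly to an error within a factor $C\alpha$ of the minimax risk.

\begin{remark}
Polynomial-time oracles are often available.
\begin{itemize}
\item For double sparsity, nested sparsity, matroids and matchings, the maximum-weight problem can be solved exactly, so $\alpha=1$.
\item For unions of $s$ groups from an arbitrary overlapping list, the greedy algorithm gives $\alpha=e/(e-1)$. A tail approximation that returns $s$ groups would decide Set Cover, so it is important that we do not need one.
\item For $\ell_u(\ell_q)$-balls one can take $\alpha=2$. Let $w$ be the best value attainable with one nonzero coordinate, so the optimum lies in $[w,pw]$. Restricting each term $v_i\vartheta_i^2$ to multiples of $w/(2p)$ loses at most $w/2$. Dynamic programming, first within groups and then across groups, finds the smallest mixed norm that reaches each of the at most $2p^2+1$ possible totals.
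\end{itemize}
\end{remark}

\section{Key Points of Proofs of Main Theorems}\label{key}

Take $\tau=1$. Draw $\theta$ from a prior, observe $Y=\theta+g$, and draw $\theta'$ from the posterior. Then $g'=Y-\theta'$ is again standard Gaussian, and the Bayes risk equals $\frac12E\|\theta-\theta'\|^2$.

\subsection{Proof Sketch of Theorem \ref{lower}}
Our prior is dominated coordinatewise by a Gaussian vector. Placing energy $Q$ on a prescribed small set therefore costs about $Q/2$ in log-probability, and slightly more after shrinking. The data, on the other hand, reward $\theta'$ by only about $Q/2$ for placing energy $Q$ on the support of $\theta$ (Lemma \ref{overlap}). The cost exceeds the reward, so $\theta$ and $\theta'$ are nearly orthogonal. The Bayes risk is then nearly $E\|\theta\|^2\approx W$.

\subsection{Proof Sketch of Theorem \ref{upper}}
The vector $\theta-\theta'=g'-g$ is a difference of two parameters and also a difference of two noise vectors. Each coordinate is thus bounded by minima of a parameter and a noise variable. The pairs $(\theta,g)$ and $(\theta',g')$ are independent pairs and contribute order $V$. Only the crossed pairs can contribute $W$.

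\subsection{Proof Sketch of Theorem \ref{boost}}
In each round, the oracle either covers a fixed fraction of the weighted signal or certifies that this signal is of order $\alpha\Phi(y-\theta)$. Each answer contains noise of energy $O(\Phi(y-\theta))$. Taking a vote among the answers, rather than their union, prevents this noise from accumulating over the rounds.

\section{Conclusion}\label{concl}

The minimax risk over a solid set is the expected value of a single random optimization problem, up to constants in general and exactly in the sparse regime. For hard sparsity, it is determined by the number of supports. An approximate solver for the weighted problem gives a rate-optimal estimator.

Three questions are not settled here. We do not identify the exact constant when $V\asymp W$. The exact upper bound comes from the minimax theorem, and our algorithm attains it only up to a constant factor. In regression, our upper bounds cover hard sparsity but not general solid sets.

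\appendix
\section{Appendix}

After rescaling the parameter by $\tau$, both models take the form
\[
Y=A\theta+g,\qquad A=\mathbf I_p\ \text{ or }\ A=X/\sqrt n .
\]
The risk, $W$ and $V$ all scale by $\tau^2$, so we take $\tau=1$ until Section \ref{algproof}.

Given a prior, let $\theta$ be drawn from it, let $\theta'$ be a draw from the posterior that is conditionally independent of $\theta$ given $Y$, and put $g'=Y-A\theta'$. The triple $(\theta,\theta',Y)$ has the same law as $(\theta',\theta,Y)$. In particular, $g'$ is standard Gaussian and independent of $\theta'$. The Bayes risk is
\begin{equation}\label{bayes}
\mathcal B=\tfrac12E\|\theta-\theta'\|^2=E\|\theta\|^2-E\langle\theta,\theta'\rangle .
\end{equation}
Write $S=\supp\theta$ and $S'=\supp\theta'$.

\subsection{Technical Lemmas for lower bounds}

Let $\tilde g\sim\mathcal N(0,\mathbf I_p)$ be independent of $g$. Let $z\ge0$ be a maximizer of $\|z\|^2$ over the compact set $\{z\in\Theta:0\le z\le|\tilde g|\}$, chosen as a Borel function of $|\tilde g|$. Put $Z_i=\operatorname{sign}(\tilde g_i)z_i$. Then
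\[
Z\in\Theta,\qquad|Z|\le|\tilde g|,\qquad E\|Z\|^2=W .
\]
Given $|\tilde g|$, the signs are independent and uniform. Hence, for every $u\in\R^p$,
\begin{equation}\label{subg}
Ee^{\langle u,Z\rangle}=E\prod_i\cosh(u_iZ_i)\le E\prod_i\cosh(u_i\tilde g_i)=e^{\|u\|^2/2}.
\end{equation}

\begin{lemma}[Overlap inequality]\label{overlap}
Let the prior $\mu$ have a finite second moment. Let $P$ be the orthogonal projection onto the span of the columns of $A$ indexed by $S$, and put
\[
\ell=\tfrac12\|PA\theta'\|^2+\langle g',PA\theta'\rangle .
\]
Then every measurable $F\ge0$ with $EF(\theta,\theta')<\infty$ satisfies
\[
EF(\theta,\theta')\le E\ell+\log\iint e^{F}\,d\mu\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $L(\vartheta)=\exp(\langle Y,A\vartheta\rangle-\|A\vartheta\|^2/2)$ and $\Lambda=\int L\,d\mu$. Given $(\theta,g)$, the law of $\theta'$ is $L\,d\mu/\Lambda$. Also $E\log\Lambda\ge0$, since it is the Kullback--Leibler divergence of the law of $Y$ from the standard Gaussian law.

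Substituting $g'=Y-A\theta'$ gives $\ell=\langle Y,PA\theta'\rangle-\|PA\theta'\|^2/2$. Let $P^\perp=\mathbf I-P$. As $P^\perp A\theta=0$,
\[
e^{-\ell}L(\theta')=\exp\big(\langle g,P^\perp A\theta'\rangle-\|P^\perp A\theta'\|^2/2\big).
\]
By Jensen's inequality,
\begin{align*}
E[F-\ell+\log\Lambda]&\le\log E\big[e^{F-\ell}\Lambda\big]\\
&=\log\iint e^{F(\theta,\vartheta)}\,E_g\,e^{\langle g,P^\perp A\vartheta\rangle-\|P^\perp A\vartheta\|^2/2}\,\mu(d\vartheta)\,\mu(d\theta).
\end{align*}
The inner expectation equals $1$.
\end{proof}

We now define the prior used for the exact constant. For $0<\varepsilon\le1/2$, let $a=\sqrt{2\log(1/\varepsilon)}>1$, and let $\mu_\varepsilon$ be the law of
\[
\theta_i=\operatorname{sign}(Z_i)\,\frac{(|Z_i|-a)_+}{1+\varepsilon},\qquad i\in[p].
\]
By solidity $\theta\in\Theta$. Since $|Z_i|>1$ on $S$, we have $|S|\le\sum_i(Z_i^2\wedge1)\le V$. Put $Q=E\|\theta'_S\|^2$.

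\begin{lemma}\label{core}
Let $\eta\le\varepsilon\le1/2$. Suppose that, under $\mu_\varepsilon$,
\begin{equation}\label{hyp}
E\ell\le\frac Q2+E\sum_{i\in S}|\theta'_i|\,|\gamma_i|+\Delta ,
\end{equation}
where each $\gamma_i$ is standard normal and independent of $\theta'$. Then
\[
\mathcal B\ge(1-4\eta-2\varepsilon)W-4\Delta/\varepsilon .
\]
\end{lemma}

\begin{proof}
Put $\rho=V/W$. By (P2), $\log(6/\rho)>1$. Hence $\sqrt\rho\le\eta\le\varepsilon\le1/2$.

\textbf{Step 1: the cost of overlap.} Let $f(b)=\frac{1+\varepsilon}2b^2+ab$, and let $F(\theta,\vartheta)=\sum_{i\in S}f(|\vartheta_i|)$. Suppose that $\vartheta\sim\mu_\varepsilon$ is generated from $\tilde g$. If $\vartheta_i\ne0$, then $|\tilde g_i|\ge(1+\varepsilon)|\vartheta_i|+a$. Thus in all cases
\[
f(|\vartheta_i|)\le\frac{\tilde g_i^2}{2(1+\varepsilon)} .
\]
The $\tilde g_i$ are independent, and $E\exp\{\tilde g_i^2/(2+2\varepsilon)\}=(1+1/\varepsilon)^{1/2}$. Since $|S|\le V$,
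\[
\log\iint e^F\,d\mu_\varepsilon\,d\mu_\varepsilon\le\frac V2\log(1+1/\varepsilon).
\]

\textbf{Step 2: the overlap is small.} Lemma \ref{overlap} and \eqref{hyp} give
\[
\frac\varepsilon2Q\le E\sum_{i\in S\cap S'}|\theta'_i|\,(|\gamma_i|-a)_++\frac V2\log(1+1/\varepsilon)+\Delta .
\]
We have $E(|\gamma_i|-a)_+^2\le e^{-a^2/2}=\varepsilon$, and $\gamma_i$ is independent of $S'$. By the Cauchy--Schwarz inequality, the first term on the right is at most
\[
\sqrt Q\,\Big(E\sum_{i\in S'}(|\gamma_i|-a)_+^2\Big)^{1/2}\le\sqrt{\varepsilon QV}\le\frac\varepsilon4Q+V .
\]
Therefore
\[
Q\le\frac V\varepsilon\big(4+2\log(1+1/\varepsilon)\big)+\frac{4\Delta}\varepsilon .
\]
Because $\varepsilon\ge\sqrt\rho$ and $\rho\le1/4$,
\[
4+2\log(1+1/\varepsilon)\le4+2\log\tfrac32+\log(1/\rho)\le2\log(6/\rho).
\]
Using $\varepsilon\ge\eta$, we obtain $Q\le2\eta W+4\Delta/\varepsilon$.

\textbf{Step 3: the prior has enough energy.} We have $\sum_i(Z_i^2\wedge a^2)\le a^2V$. Minkowski's inequality then gives $(1+\varepsilon)(E\|\theta\|^2)^{1/2}\ge\sqrt W-a\sqrt V$. Since $a^2\le\log(1/\rho)$, we have $a\sqrt{WV}\le\eta W$. Hence
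\[
E\|\theta\|^2\ge(1-2\varepsilon-2\eta)W .
\]
Finally, $2\langle\theta,\theta'\rangle\le\|\theta'_S\|^2+\|\theta_{S'}\|^2$, so $E\langle\theta,\theta'\rangle\le Q$ by exchangeability. The claim follows from \eqref{bayes}.
\end{proof}

\subsection{Proof of Theorem \ref{lower} and Theorem \ref{reg}(a)}

\begin{proof}[Proof of Theorem \ref{lower}(a) and Theorem \ref{reg}(a)]
In both cases the columns of $A$ have norm at most $1$. Take $\theta=Z/\sqrt2$ and let $M=E[Z\mid Y]$. The mutual information satisfies
\[
I(Z;Y)\le\tfrac12E\|A\theta\|^2\le W/4,
\]
because the random signs cancel the cross terms in $E\|A\theta\|^2$.

Apply the Donsker--Varadhan inequality to $\langle Z,M\rangle-\|M\|^2/2$. By \eqref{subg}, its exponential has mean at most $1$ when $Z$ and $Y$ are made independent. Thus
\[
\tfrac12E\|M\|^2=E\big[\langle Z,M\rangle-\tfrac12\|M\|^2\big]\le I(Z;Y)\le W/4 .
\]
The Bayes risk is $\frac12(W-E\|M\|^2)\ge W/4$.
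\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(b)]
We may assume $\eta\le1/2$, since otherwise the bound is negative. For $A=\mathbf I_p$ we have $\ell=\frac12\|\theta'_S\|^2+\langle g',\theta'_S\rangle$. So \eqref{hyp} holds with $\gamma=g'$ and $\Delta=0$. Apply Lemma \ref{core} with $\varepsilon=\eta$.
\end{proof}

\subsection{Technical Lemmas for upper bounds}

The first lemma is the classical minimax theorem, in the form that we need.

\begin{lemma}\label{minimax}
If every finitely supported prior on $\Theta$ has Bayes risk at most $b$, then the minimax risk is at most $b$.
\end{lemma}

\begin{proof}
Fix $b'>b$, and let $P_0$ be the law of $Y$ at $\theta=0$. Let $\mathcal C_\theta$ be the set of estimators in $L_2(P_0;\R^p)$ whose risk at $\theta$ is at most $b'$. This set is convex. It is closed by Fatou's lemma, and hence weakly closed. The set $\mathcal C_0$ is also bounded, and hence weakly compact. By the minimax theorem for a finite parameter set, any finitely many of the sets $\mathcal C_\theta$ intersect. So all of them do.
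\end{proof}

\begin{lemma}\label{SF}
If $X$ satisfies $\mathrm{RIP}(2\F,\delta)$, then $E\,\Phi(A^\top g)\le(1+\delta)(W+1)$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vectors in $\Theta(\F)$ of norm at most $1$. Then $\sqrt{\Phi(A^\top g)}=\sup_{u\in U}\langle g,Au\rangle$. Differences of elements of $U$ are supported in $2\F$. By the Sudakov--Fernique inequality, the mean of this supremum is at most $\sqrt{(1+\delta)W}$. By the Gaussian Poincar\'e inequality, its variance is at most $1+\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

\begin{proof}
Fix a finitely supported prior. By \eqref{bayes} and exchangeability,
\[
\mathcal B\le E\sum_i\mathbb I\{|\theta_i|\ge|\theta'_i|\}\,(\theta_i-\theta'_i)^2 .
\]
We claim that, whenever $|\theta_i|\ge|\theta'_i|$,
\begin{equation}\label{point}
|\theta_i-\theta'_i|\le(|\theta_i|\wedge|g'_i|)+2(|\theta_i|\wedge|g_i|)+(|\theta'_i|\wedge|g'_i|).
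\end{equation}
Changing all signs if necessary, assume $\theta_i\ge0$. Recall that $\theta_i-\theta'_i=g'_i-g_i$.
\begin{itemize}
\item If $\theta'_i\ge0$, the left side is at most $\theta_i\wedge(|g_i|+|g'_i|)\le(\theta_i\wedge|g_i|)+(\theta_i\wedge|g'_i|)$.
\item If $\theta'_i<0\le Y_i$, then $g'_i\ge|\theta'_i|$, so $|\theta'_i|=|\theta'_i|\wedge|g'_i|$. Also $\theta_i\le|g_i|+|g'_i|$, so $\theta_i\le(\theta_i\wedge|g_i|)+(\theta_i\wedge|g'_i|)$. Adding these gives \eqref{point}.
\item If $\theta'_i<0$ and $Y_i<0$, then $|g_i|>\theta_i$. The left side is at most $2\theta_i=2(\theta_i\wedge|g_i|)$.
\end{itemize}
Now $\sum_i(\theta_i^2\wedge g_i'^2)\le\Phi(g')$, which has mean $W$. Property (P3) applies to each of the pairs $(\theta,g)$ and $(\theta',g')$. Minkowski's inequality gives $\sqrt{\mathcal B}\le\sqrt W+3\sqrt V$. Lemma \ref{minimax} and (P2) finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{hard} and Corollary \ref{GV}}

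\begin{lemma}\label{count}
For every sparsity structure, $H/2\le W\le6H$ and $|W-2H|\le Ck\log(eH/k)$.
\end{lemma}

\begin{proof}
\textbf{Upper bound.} For $\varepsilon>0$, Jensen's inequality gives
\[
W\le2(1+\varepsilon)\log\sum_{S\in\F}E\exp\frac{\|g_S\|^2}{2(1+\varepsilon)}
\le(1+\varepsilon)\big(2H+k\log(1+1/\varepsilon)\big).
\]
Recall that $k\log2\le H$. Taking $\varepsilon=1$ gives $W\le6H$. Taking $\varepsilon=k/H$ gives $W\le2H+Ck\log(eH/k)$.

\textbf{Lower bound.} Following \cite{BS}, let $\lambda_1,\dots,\lambda_p$ be independent standard logistic variables. For a nonempty family $\mathcal G$, put $\Gamma(\mathcal G)=E\max_{S\in\mathcal G}\sum_{i\in S}\lambda_i$. We show by induction on $p$ that $\Gamma(\mathcal G)\ge\log|\mathcal G|$. The case $p=0$ is trivial.

Let $\mathcal G_0$ consist of the members that avoid $p$. Let $\mathcal G_1$ consist of the remaining members with $p$ removed. If one of these families is empty, the step is immediate because $E\lambda_p=0$. Otherwise, Jensen's inequality conditionally on $\lambda_p$ gives
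\[
\Gamma(\mathcal G)\ge E\max\{\Gamma(\mathcal G_0),\ \lambda_p+\Gamma(\mathcal G_1)\}
=\log\big(e^{\Gamma(\mathcal G_0)}+e^{\Gamma(\mathcal G_1)}\big)\ge\log|\mathcal G| .
\]

Now take $\lambda_i=\log\{(1-U_i)/U_i\}$, where $U_i=\Psi(|g_i|)$ and $\Psi(x)=P(|g_1|>x)$. The Mills ratio bound $\Psi(x)\ge\sqrt{2/\pi}\,e^{-x^2/2}/(1+x)$ gives
\[
\lambda_i\le g_i^2/2+\log(2+2|g_i|).
\]
By concavity, $\sum_{i\in S}\log(2+2|g_i|)\le k\log\big(2+2\sqrt{\Phi(g)/k}\big)$ for every $S\in\F$. Taking expectations,
\[
H\le W/2+k\log\big(2+2\sqrt{W/k}\big).
\]
Since $W\ge k$, the last term is at most $\frac32W$, so $H\le2W$. Since $W\le6H$, it is also at most $Ck\log(eH/k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
Here $V=k\le W$, so Theorems \ref{lower} and \ref{upper} give $W/4\le\M\le16W$. The first claim follows from Lemma \ref{count}. That lemma also gives $\sqrt{V/W}\le\eta\le C\omega$ and $|W/(2H)-1|\le C\omega^2$. The second claim now follows from Theorem \ref{lower}(b) and Theorem \ref{upper}.
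\end{proof}

\begin{proof}[Proof of Corollary \ref{GV}]
Take a maximal set of unit vectors in $\Theta(\F)$ with mutual inner products at most $1/2$, and let $N$ be its size. Every unit vector of $\Theta(\F)$ has inner product greater than $1/2$ with some member. In particular $N\ge2$.

Suppose $W\ge25$. By (P1), $\|Z\|=\sqrt{\Phi(\tilde g)}$ has variance at most $1$, so its mean is at least $\sqrt{W-1}$. By Chebyshev's inequality, $\|Z\|\ge\sqrt W/2$ with probability at least $1/2$. On this event, $\langle Z,u\rangle\ge\sqrt W/4$ for some member $u$. By \eqref{subg} and a union bound, $Ne^{-W/32}\ge1/2$.

Thus $N^2\ge e^{W/32}$. This also holds when $W<25$, because $N\ge2$. Finally, $W\ge H/2$.
\end{proof}

\subsection{Proof of Theorem \ref{reg}(b) and Lemma \ref{design}}

\begin{proof}[Proof of Theorem \ref{reg}(b)]
By Lemma \ref{count}, it suffices to show $|\M_X/W-1|\le C(\eta+\sqrt\delta)$.

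\textbf{Lower bound.} We may assume that $\varepsilon=\eta+\sqrt\delta\le1/2$. Use the prior $\mu_\varepsilon$, and write
\[
PA\theta'=A\theta'_S+r,\qquad r=PA\theta'_{S^c}.
\]
The restricted isometry on $S\cup S'$ gives $\|r\|\le\delta(1-\delta)^{-1/2}\|\theta'\|\le2\delta\|\theta'\|$. Since $E\|\theta'\|^2\le W$, it follows that
\[
E\|PA\theta'\|^2\le Q+C\delta W .
\]
Next, $Pg'=Pg+PA(\theta-\theta')$ and $E\|Pg\|^2\le k\le W$. Hence $E\|Pg'\|^2\le CW$, and
\[
E\langle g',r\rangle=E\langle Pg',r\rangle\le C\delta W .
\]
For each $i$ with $\{i\}\in\F$, let $A_i$ be the $i$th column and put $\gamma_i=\langle A_i,g'\rangle/\|A_i\|$. This variable is standard normal and independent of $\theta'$. As $\|A_i\|\le1+\delta$,
\[
\langle g',A\theta'_S\rangle\le\sum_{i\in S}|\theta'_i|\,|\gamma_i|+\delta\,\|\theta'\|\,\|\gamma_{S'}\| .
\]
The last term has mean at most $\delta\sqrt{Wk}\le\delta W$. So \eqref{hyp} holds with $\Delta=C\delta W$. Lemma \ref{core} gives $\M_X\ge(1-6\eta-C\sqrt\delta)W$.

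\textbf{Upper bound.} Fix a finitely supported prior and let $h=\theta-\theta'$. It is supported on $S\cup S'$, so $\mathcal B=\frac12E\|h\|^2\le E\|h_S\|^2$ by exchangeability. From $Ah=g'-g$ we obtain
\[
h_S=(A^\top g')_S-(A^\top g)_S+\big((\mathbf I-A^\top A)h\big)_S .
\]
The first term has norm at most $\sqrt{\Phi(A^\top g')}$. The second has mean square at most $(1+\delta)k$, because $S$ is independent of $g$. The third has norm at most $\delta\|h\|$. By Lemma \ref{SF},
\[
\sqrt{\mathcal B}\le\sqrt{1+\delta}\,\big(\sqrt{W+1}+\sqrt k\big)+\delta\sqrt{2\mathcal B}.
\]
Since $\delta\le1/2$, this gives $\mathcal B\le(1+C\delta)(\sqrt W+2\sqrt k)^2$. Apply Lemma \ref{minimax}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{design}]
(a) The family $\F_b$ is a sparsity structure whose functional is at most $b\Phi$. Its members have size at most $bk\le CbH$. By Lemma \ref{count}, $\log|\F_b|\le2bW\le12bH$.

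For a fixed $B$ and $t>0$, put $x=(\sqrt{|B|}+t)/\sqrt n$. By \cite[Theorem 4.6.1]{Ver}, with probability at least $1-2e^{-t^2}$,
\[
\|X_B^\top X_B/n-\mathbf I\|_{op}\le C_L\max(x,x^2).
\]
Take $t^2=13bH$ and apply a union bound.

(b) With $U$ as in Lemma \ref{SF}, the Sudakov--Fernique and Poincar\'e inequalities give
\[
\sqrt{(1-\delta)(W-1)}\le E\sup_{u\in U}\langle g,Au\rangle\le\sqrt{(1+\delta)n}.
\]
Hence $H/2\le W\le3n+1\le4n$.
\end{proof}

\subsection{Proof of Theorems \ref{boost} and \ref{iht}}\label{algproof}

\begin{proof}[Proof of Theorem \ref{boost}]
Put $e=y-\theta$ and $D=\{i:|\theta_i|>|e_i|\}$. On $D$ we have $|y_i|\le2|\theta_i|$, and off $D$ we have $|y_i|\le2|e_i|$. The second fact shows that every answer $\vartheta$ of the oracle satisfies
\begin{equation}\label{noise}
\sum_{i\notin D}\vartheta_i^2\le\Phi(2e)\le4\Phi(e).
\end{equation}
Comparing $\vartheta$ with $\theta$ in the definition of the oracle, and using the first fact,
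\begin{equation}\label{gain}
\sum_{i\in D}v_i\vartheta_i^2\ge\frac1{4\alpha}\sum_{i\in D}v_iy_i^2-4\Phi(e).
\end{equation}

\textbf{Step 1: a potential.} Let $\psi(z)=e^z$ for $z\le0$ and $\psi(z)=1+z$ for $z\ge0$. Its derivative $\psi'(z)=\min(1,e^z)$ is nondecreasing and has a $1$-Lipschitz logarithm. Hence, for $x,\kappa\in[0,1]$,
\[
\psi(z-x+\kappa)\le\psi(z)-(1-e^{-x})\psi'(z)+(e^\kappa-1)\psi'(z)\le\psi(z)+(2\kappa-x/2)\psi'(z).
\]
Let $c^t$ be the vector $c$ after $t$ rounds. Put $z_i^t=\kappa t-c_i^t-K$ and $\Pi_t=\sum_{i\in D}y_i^2\psi(z_i^t)$. The weights in round $t$ are $v_i=\psi'(z_i^t)$. Apply the last display with $x=\vartheta_i^2/y_i^2$, and then use \eqref{gain} and $\kappa=1/(16\alpha)$:
\[
\Pi_{t+1}-\Pi_t\le2\kappa\sum_{i\in D}v_iy_i^2-\frac12\sum_{i\in D}v_i\vartheta_i^2\le2\Phi(e).
\]
Since $\Pi_0\le e^{-K}\|y\|^2\le\zeta^2$, we get $\Pi_T\le\zeta^2+2T\Phi(e)$.

\textbf{Step 2: missed signal.} If $i\notin J$, then $\psi(z_i^T)\ge z_i^T\ge\kappa T/2-K\ge\kappa T/4\ge1$. Therefore
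\[
\sum_{i\in D\setminus J}y_i^2\le\frac{4\,\Pi_T}{\kappa T}\le\zeta^2+128\,\alpha\,\Phi(e).
\]

\textbf{Step 3: retained noise.} If $i\in J$, then $c_i^T\ge\kappa T/2$. Summing \eqref{noise} over the rounds,
\[
\sum_{i\in J\setminus D}y_i^2\le\frac2{\kappa T}\sum_{i\notin D}c_i^Ty_i^2\le128\,\alpha\,\Phi(e).
\]

\textbf{Step 4: the error.} The error in coordinate $i$ has size $|e_i|$ on $J$ and $|\theta_i|$ off $J$. On $J\cap D$ and on $J^c\cap D^c$, this equals $|\theta_i|\wedge|e_i|$. On the other two sets, it is at most $|y_i|+(|\theta_i|\wedge|e_i|)$. Hence
\[
\|y_J-\theta\|\le\sqrt{\Phi(e)}+\sqrt{256\,\alpha\,\Phi(e)+\zeta^2}\le17\sqrt{\alpha\,\Phi(e)}+\zeta .
\]
The risk bound follows from (P2) and Theorem \ref{lower}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{iht}]
Consider one run of Algorithm \ref{alg}, and let $S_0,\dots,S_{T-1}\in\F$ be the supports of the oracle's answers. Each $i\in J$ belongs to at least $\kappa T/2$ of them. So for every $u\in\R^p$,
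\[
\|u_J\|^2\le\frac2{\kappa T}\sum_{j<T}\|u_{S_j}\|^2\le32\,\alpha\,\Phi(u).
\]
Thus every iterate is supported in $\F_{32\alpha}$.

Let $h^t=\beta^t-\beta^*$. For any $S\in\F$, the set $S\cup\supp h^t$ belongs to $\F_{32\alpha+2}\subseteq\F_{34\alpha}$. The restricted isometry therefore gives
\[
\Phi\big((\mathbf I-X^\top X/n)h^t\big)\le\delta^2\|h^t\|^2 .
\]
The argument of $\T_\zeta$ in \eqref{iter} is $\beta^*+(\mathbf I-X^\top X/n)h^t+X^\top\xi/n$. By Theorem \ref{boost} and (P1),
\[
\|h^{t+1}\|\le17\sqrt\alpha\,\delta\,\|h^t\|+17\sqrt{\alpha\,\Phi(X^\top\xi/n)}+\zeta .
\]
Since $17\sqrt\alpha\,\delta\le1/2$, iterating proves the first claim. The second follows from Lemmas \ref{SF} and \ref{count}.
\end{proof}

\end{document}
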